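\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\pr}[2]{\noindent{\em Proof of #1~\ref{#2}.} }
\newcommand{\eop}{\hfill$\Box$}

\begin{document}

\title{Two Commutators and the Rationality of the\\
Melvin-Morton Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L.~Rozansky~\cite{Ro2} proved that the $n$th line in the Melvin-Morton
expansion of the colored Jones polynomial is a polynomial with integer
coefficients divided by the $(2n+1)$st power of the Alexander-Conway
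polynomial. His proof, like its recent extensions, rests on a detailed
expansion of the entries of the $R$-matrix.

We give a short algebraic proof in which these entries are never
computed. Two commutation relations force the coefficient of $(q-1)^n$
in the $R$-matrix to be the Burau substitution composed with a
differential operator of order at most $2n$. The graded trace of such
an operator has the $(2n+1)$st power of a determinant as its
denominator. The Melvin-Morton conjecture is proved along the way.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{s1}

Consider a zero-framed knot $\cK\subset S^3$ colored by the
$\alpha$-dimensional irreducible module of quantum $sl_2$. We write
$V_\alpha(\cK;q)\in\ZZ[q^{\pm1}]$ for its colored Jones polynomial
divided by that of the unknot, so that $V_\alpha(\cK;1)=1$. Put
$q=1+h$. P.~Melvin and H.~Morton~\cite{MM} showed that each Taylor
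coefficient of $V_\alpha$ in $h$ is an even polynomial in $\alpha$.
Thus all the colors are described by a single series
\begin{equation}
V(\cK)=\sum_{m,n\geq0}D_{m,n}(\cK)\,\alpha^{2m}h^n\in\QQ[\alpha^2][[h]].
\label{1.1}
\end{equation}

The structure of this series becomes visible in the variables
\[
z=q^{\alpha/2}-q^{-\alpha/2},\qquad t=q^{-\alpha},
\qquad z^2=t-2+t^{-1}.
\]
As a power series in $\alpha h$ and $h$, the variable $z$ equals
$\alpha h$ plus terms of higher degree, while
$t=(\sqrt{1+z^2/4}-z/2)^2$ is a nonconstant series in $z$ alone. Hence,
with $\Lambda=\ZZ[t^{\pm1}]$, we have inclusions of rings
\begin{equation}
\Lambda[[h]]\subset\QQ[[z,h]]=\QQ[[\alpha h,h]]\subset\QQ[\alpha][[h]].
\label{1.2}
\end{equation}
Let $\nabla(\cK;z)\in1+z^2\ZZ[z^2]$ be the Alexander-Conway polynomial.
We denote it by $\Delta(t)$ when we regard it as an element of
$\Lambda$. The following statement was conjectured in~\cite{MM} and
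proved by D.~Bar-Natan and S.~Garoufalidis~\cite{BG}.

\begin{theorem}
\label{t1.1}
The coefficients $D_{m,n}(\cK)$ vanish for $2m>n$, so that there is a
unique expansion
\begin{equation}
V(\cK)=\sum_{n\geq0}V^{(n)}(\cK;z)\,h^n,\qquad
V^{(n)}(\cK;z)\in\QQ[[z]].
\label{1.3}
\end{equation}
Its first term is $V^{(0)}(\cK;z)=1/\nabla(\cK;z)$.
\end{theorem}

Our subject is the theorem about the other `lines' $V^{(n)}$ which
L.~Rozansky conjectured in~\cite{Ro1} and proved in~\cite{Ro2}.

\begin{theorem}
\label{t1.2}
For every $n\geq0$ there is a knot invariant
$P^{(n)}(\cK;z)\in\ZZ[z^2]$ such that
\begin{equation}
V^{(n)}(\cK;z)=\frac{P^{(n)}(\cK;z)}{\nabla(\cK;z)^{2n+1}}.
\label{1.4}
\end{equation}
\end{theorem}

Since $\nabla$ is invertible in $\ZZ[[z^2]]$, this has an immediate
consequence.

\begin{corollary}
\label{c1.1}
Every line $V^{(n)}(\cK;z)$ belongs to $\ZZ[[z^2]]$.
\end{corollary}

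We do not assume Theorem~\ref{t1.1}. Both theorems will come from one
statement.

\begin{proposition}
\label{p1.1}
For a knot $\cK$ there exist $P_0,P_1,\ldots\in\Lambda$, with $P_0$ of
the form $\pm t^k$, such that for every positive integer $\alpha$
\begin{equation}
V_\alpha(\cK;q)=\sum_{n\geq0}h^n\,
\frac{P_n(q^{-\alpha})}{\Delta(q^{-\alpha})^{2n+1}}
\qquad\mbox{in }\QQ[[h]].
\label{1.5}
\end{equation}
\end{proposition}

To deduce the theorems, note that on both sides of eq.~(\ref{1.5}) the
coefficient of any power of $h$ is a polynomial in $\alpha$. So the
equation holds in $\QQ[\alpha][[h]]$. Its right side lies in
$\QQ[[z,h]]$, which gives eq.~(\ref{1.3}) with
$V^{(n)}=P_n(t)/\Delta(t)^{2n+1}$. The involution
$\alpha\mapsto-\alpha$ fixes $V(\cK)$, $h$ and $\Delta(t)$, and it
inverts $t$. By uniqueness of the expansion~(\ref{1.3}),
$P_n(t)=P_n(t^{-1})$, that is, $P_n\in\ZZ[t+t^{-1}]=\ZZ[z^2]$.
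Uniqueness also shows that $P_n$ depends only on $\cK$. Finally, the
symmetry leaves only $P_0=\pm1$, and $V_\alpha(\cK;1)=1$ selects the
plus sign.

\noindent{\em Outline of the proof of Proposition~\ref{p1.1}.}
Present $\cK$ as a closed braid. Its colored Jones polynomial is a
trace of a product of $R$-matrices, which act on a tensor product of
Verma modules. We regard this tensor product as a polynomial ring, with
the lowering operators acting as multiplication by the variables. The
key point is that the commutators of the $R$-matrix with lowering
operators are known in advance, and commutators with the variables are
exactly what measures the order of a differential operator. A short
induction then shows that the coefficient of $h^n$ is the Burau
substitution composed with an operator of order at most $2n$. The trace
of a linear substitution is an inverse determinant, and each unit of
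order costs one more power of the determinant. This accounts for the
exponent $2n+1$.

The framework is that of~\cite{Ro2}. From that paper we take the ideas
of passing to Verma modules with one strand left open, of viewing the
$R$-matrix as a perturbed Burau substitution, of differentiating an
inverse determinant, and of reading integrality from a graded trace.
None of its results is assumed. The two commutation relations are
standard; R.~Kashaev and N.~Reshetikhin~\cite{KR} use relations of this
kind to describe conjugation by the $R$-matrix. The description of
differential operators by commutators is A.~Grothendieck's~\cite{Gr}.
What we have not seen elsewhere is the derivation of the bound $2n$
from these two ingredients (Lemma~\ref{l3.3}).

The recent papers of S.~Garoufalidis and C.~Wheeler~\cite{GW} and of
S.~Park~\cite{Pa} extend Rozansky's expansion to roots of unity and to
skein modules. They follow him in expanding explicit $R$-matrix entries
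and attaching parameters to every crossing. The operators of our
Section~\ref{s3} are relatives of the perturbed Gaussians of Bar-Natan
and R.~van der Veen~\cite{BV}, whose invariant was compared with the
expansion~(\ref{1.3}) by B.~Bosch~\cite{Bo1}. Bosch~\cite{Bo2} has also
extracted the first orders of a perturbed $R$-matrix from its
description as a cluster transformation. Rationality over $\QQ$ holds
for the whole Kontsevich integral, by a surgery argument of
A.~Kricker~\cite{Kr}. Other proofs of Theorem~\ref{t1.1} can be found
in~\cite{Va,HL,It}, and K.~Habiro~\cite{Ha} obtained
Corollary~\ref{c1.1} from his cyclotomic expansion.

Apart from eq.~(\ref{1.1}), which is needed to state the theorems, we
quote two textbook facts: the $R$-matrix definition of $V_\alpha$
(Subsection~\ref{ss2.1}) and the Burau formula~(\ref{5.2}) for
$\Delta$.

Section~\ref{s2} sets up the polynomial model and derives the two
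relations. Section~\ref{s3} turns them into the bound on the order.
Section~\ref{s4} calculates the traces, and Section~\ref{s5} finishes
the proof. The Discussion compares the argument with the earlier ones
and works out an example.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The colored Jones polynomial as a trace over polynomials}
\label{s2}

\subsection{The quantum group and the knot invariant}
\label{ss2.1}

We recall the standard construction (\cite{RT}, see
also~\cite[Chapter~4]{Oh}). Quantum $sl_2$ is generated over $\QQ[[h]]$
by $H,E,F$ with
\[
[H,E]=2E,\qquad[H,F]=-2F,\qquad
[E,F]=\frac{q^{H/2}-q^{-H/2}}{q^{1/2}-q^{-1/2}}.
\]
On a tensor product these generators act as $H\otimes1+1\otimes H$,
$E\otimes q^{H/2}+1\otimes E$ and $F\otimes1+q^{-H/2}\otimes F$. The
universal $R$-matrix has the form
\begin{equation}
\cR=q^{H\otimes H/4}\sum_{k\geq0}\gamma_k\,E^k\otimes F^k,\qquad
\gamma_0=1,\quad\gamma_k\in h^k\QQ[[h]],
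\label{2.1}
\end{equation}
and if $\tau$ is the flip of the two factors, then $\tau\cR$ is an
isomorphism of modules. The values of the $\gamma_k$ will play no role.

Let $M$ be the Verma module with basis $F^mv$, $m\geq0$, where $Ev=0$
and $Hv=(\alpha-1)v$. We treat $\alpha$ as an indeterminate, so the
ground ring is $\QQ[\alpha][[h]]$. If $\alpha$ is specialized to a
positive integer, then the vectors $F^mv$, $m\geq\alpha$, span a
submodule $I$, and $M/I$ is the $\alpha$-dimensional irreducible
module.

Let $\cK$ be the closure of a braid $B$ with $N$ strands. Replace each
generator $\sigma_j$ in $B$ by the framing-corrected operator
$q^{-(\alpha^2-1)/4}\tau\cR$ acting on the factors $j,j+1$ of
$(M/I)^{\otimes N}$. Compose the result with
$1\otimes(q^{H/2})^{\otimes(N-1)}$ and take the partial trace over the
factors $2,\ldots,N$. The outcome is $V_\alpha(\cK;q)$ times the
identity of $M/I$.

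\subsection{Two relations}
\label{ss2.2}

Put $u=q^{(1-\alpha)/2}$, so that $u^2=qt$. Let $x_j$ be the operator
$u^jF$ acting on the $j$th factor of $M^{\otimes N}$. Applying the
monomials $x^m=x_1^{m_1}\cdots x_N^{m_N}$ to $v^{\otimes N}$ identifies
$M^{\otimes N}$ with the ring of polynomials in $x_1,\ldots,x_N$. On
the $j$th factor, $q^{-H/2}$ acts as $uQ_j$, where $Q_jx^m=q^{m_j}x^m$.

For $N=2$ we write $x,y,Q_x,Q_y$ in place of $x_1,x_2,Q_1,Q_2$, and we
normalize the braiding as
\[
R=q^{-(\alpha-1)^2/4}\,\tau\cR.
\]
In a product of operators, a polynomial stands for multiplication by
that polynomial. The value of $R$ on $f$ is written $R(f)$.

\begin{proposition}
\label{p2.1}
The operator $R$ preserves degree, $R(1)=1$, and
\begin{align}
R\,y&=qt\,xQ_y\,R,\label{2.2}\\
R\,(x+yQ_x)&=(x+yQ_x)\,R.\label{2.3}
\end{align}
Its entries in the basis of monomials belong to $\ZZ[q,t]$.
\end{proposition}

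\pr{Proposition}{p2.1}
The first two claims are clear from eq.~(\ref{2.1}). The sum in that
equation commutes with $1\otimes F$, while $HF=F(H-2)$ gives
\[
q^{H\otimes H/4}(1\otimes F)=(q^{-H/2}\otimes F)\,q^{H\otimes H/4}.
\]
Therefore $R\,(1\otimes F)=(F\otimes q^{-H/2})\,R$. This is
eq.~(\ref{2.2}), because $1\otimes F=u^{-2}y$ and
$F\otimes q^{-H/2}=xQ_y$. Eq.~(\ref{2.3}) says that $R$ commutes with
$F\otimes1+q^{-H/2}\otimes F=u^{-1}(x+yQ_x)$, as any module map does.
The last claim follows by induction on degree from
\begin{equation}
R(yf)=qt\,xQ_yR(f),\qquad R(xf)=(x+yQ_x)R(f)-R(yQ_xf).
\label{2.4}
\end{equation}
\eop

On the factors $j,j+1$ of $M^{\otimes N}$ the braiding has the same
matrix in the variables $x_j,x_{j+1}$, since a common rescaling of two
variables does not affect an operator that preserves degree.

\subsection{The graded trace}
\label{ss2.3}

For an operator $X$ that preserves degree, let $X_{mm}$ be the
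coefficient of $x^m$ in $X(x^m)$. We define a formal series in a new
variable $s$:
\begin{equation}
\Tr_sX=\sum_{m:\;m_1=0}s^{|m|}X_{mm},\qquad|m|=m_1+\cdots+m_N.
\label{2.5}
\end{equation}

Let $\hat B$ be the operator on $M^{\otimes N}$ obtained from $B$ by
substituting $R$ for the generators, and let $e$ be the exponent sum of
$B$. Since $\cK$ is a knot, the permutation $\pi$ of $B$ is an
$N$-cycle. Comparing parities, we see that $c=(e-N+1)/2$ is an integer.
Set
\begin{equation}
T=q^c\,(Q_2\cdots Q_N)^{-1}\hat B.
\label{2.6}
\end{equation}

\begin{proposition}
\label{p2.2}
If $\alpha$ is specialized to a positive integer, then $\Tr_sT$ becomes
a polynomial in $s$, and
\begin{equation}
V_\alpha(\cK;q)=t^c\,\Tr_sT\,\big|_{s=1}.
\label{2.7}
\end{equation}
\end{proposition}

\pr{Proposition}{p2.2}
We argue as in~\cite{Ro2,HL}. The operators $\cR^{\pm1}$ preserve
$I\otimes M$ and $M\otimes I$, so $R^{\pm1}$ interchange them. Hence
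$T$ maps the ideal $(x_j^\alpha)$ into the ideal $(x_{\pi(j)}^\alpha)$.
If $T_{mm}\neq0$, the set $\{j:m_j\geq\alpha\}$ is therefore invariant
under the cycle $\pi$. When $m_1=0$ this set does not contain $1$, so
it is empty. Thus only monomials with all $m_j<\alpha$ contribute to
$\Tr_sT$, and we may calculate it in $(M/I)^{\otimes N}$.

The framing-corrected braiding is $uR$, and $q^{H/2}$ acts on the $j$th
factor as $u^{-1}Q_j^{-1}$. So the operator whose partial trace was
taken in Subsection~\ref{ss2.1} is
$u^{e-N+1}(Q_2\cdots Q_N)^{-1}\hat B=t^cT$. The right side of
eq.~(\ref{2.7}) is the diagonal entry of that partial trace at the
vector $v$.\eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The order of the perturbation}
\label{s3}

Now $\alpha$ is again an indeterminate. By~(\ref{1.2}), an operator
with entries in $\Lambda[[h]]$ has a unique expansion in powers of $h$
whose coefficients have entries in $\Lambda$. In other words, we may
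expand in $h$ while keeping $t$ fixed.

Let $\partial_j=\partial/\partial x_j$. Every $\Lambda$-linear operator
$L$ on $\Lambda[x_1,\ldots,x_N]$ can be written in exactly one way as a
possibly infinite sum
\begin{equation}
L=\sum_\nu f_\nu\,\partial^\nu,\qquad
f_\nu\in\QQ[t^{\pm1}][x_1,\ldots,x_N].
\label{3.1}
\end{equation}
Indeed, evaluation on $x^\nu$ determines $\nu!f_\nu$ in terms of the
$f_\mu$ with $|\mu|<|\nu|$. The same recursion shows that $f_\nu$ is
homogeneous of degree $|\nu|$ if $L$ preserves degree. The {\em order}
$\ord L$ is the supremum of $|\nu|$ over the nonzero terms. By the
Leibniz rule, the order of a product is at most the sum of the orders.

For an $N\times N$ matrix $A$, let $S(A)$ be the algebra endomorphism
given by $x_j\mapsto\sum_iA_{ij}x_i$. We call an operator a {\em
perturbed substitution} with matrix $A\in GL_N(\Lambda)$ if it has the
form
\begin{equation}
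S(A)\sum_{n\geq0}h^nL_n,\qquad L_0=1,\qquad\ord L_n\leq2n,
\label{3.2}
\end{equation}
where the $L_n$ are degree-preserving operators on
$\Lambda[x_1,\ldots,x_N]$. Recall that the Burau representation sends
$\sigma_j$ to the identity matrix with the block
\[
\beta=\begin{pmatrix}1-t&t\\1&0\end{pmatrix}
\]
placed in rows and columns $j,j+1$.

\begin{proposition}
\label{p3.1}
The operator $T$ is a perturbed substitution whose matrix is the Burau
matrix of $B$.
\end{proposition}

The proof uses two general lemmas and one lemma about $R$.

\begin{lemma}
\label{l3.1}
Let $d\geq0$. If $\ord\,[L,x_j]<d$ for all $j$, then $\ord L\leq d$.
\end{lemma}

\pr{Lemma}{l3.1}
By eq.~(\ref{3.1}),
$[L,x_j]=\sum_\nu\nu_jf_\nu\,\partial^{\nu-\epsilon_j}$, where
$\epsilon_j$ is the $j$th unit vector. So for $|\nu|>d$ we have
$\nu_jf_\nu=0$ for all $j$, and $f_\nu=0$.\eop

\begin{lemma}
\label{l3.2}
Perturbed substitutions form a group, and taking the matrix is a
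homomorphism.
\end{lemma}

\pr{Lemma}{l3.2}
The series $\sum h^nL_n$ allowed in~(\ref{3.2}) are closed under
products, because orders are subadditive. They are closed under
inverses by the geometric series. They are also stable under
conjugation by $S(A)$, which transforms the $x_j$ linearly among
themselves and the $\partial_j$ linearly among themselves. It remains
to note that $S(A_1)S(A_2)=S(A_1A_2)$.\eop

\begin{lemma}
\label{l3.3}
The operator $R$ is a perturbed substitution with matrix $\beta$.
\end{lemma}

\pr{Lemma}{l3.3}
Put $S=S(\beta)$ and $L=S^{-1}R$. By Proposition~\ref{p2.1},
$L=\sum_{n\geq0}h^nL_n$ with degree-preserving operators $L_n$ on
$\Lambda[x,y]$. The substitution $S$ sends $y$ to $tx$ and fixes $x+y$.
So eqs.~(\ref{2.2}) and~(\ref{2.3}), multiplied by $S^{-1}$ on the
left, read
\begin{align}
[L,y]&=y\,S^{-1}(qQ_y-1)S\,L,\label{3.3}\\
[L,x+y]&=S^{-1}y(Q_x-1)S\,L-L\,y(Q_x-1).\label{3.4}
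\end{align}
By the binomial theorem,
\[
qQ_y-1=\sum_{k\geq1}h^k\binom{y\partial_y+1}{k},\qquad
Q_x-1=\sum_{k\geq1}h^k\binom{x\partial_x}{k}.
\]
These series have no constant term, and their coefficients of $h^k$
have order $k$. Neither multiplication by $y$ nor conjugation by $S$
raises the order.

The constant terms of eqs.~(\ref{3.3}) and~(\ref{3.4}) show that $L_0$
commutes with $x$ and $y$. Since $L_0(1)=1$, we get $L_0=1$. Now let
$n\geq1$ and assume that $\ord L_i\leq2i$ for $i<n$. The coefficient of
$h^n$ on the right side of either equation is a sum of terms of order
at most
\[
k+2(n-k)\leq2n-1,\qquad1\leq k\leq n.
\]
Hence $[L_n,y]$ and $[L_n,x]$ have order less than $2n$, and
$\ord L_n\leq2n$ by Lemma~\ref{l3.1}.\eop

\pr{Proposition}{p3.1}
The scalar $q=1+h$ and the operators
$Q_j=\sum_kh^k\binom{x_j\partial_j}{k}$ are perturbed substitutions
with the identity matrix. By Lemma~\ref{l3.3}, $R$ acting on
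$x_j,x_{j+1}$ is a perturbed substitution with the Burau matrix of
$\sigma_j$. The operator $T$ is a product of these operators and their
inverses, so Lemma~\ref{l3.2} applies.\eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The trace of a differential operator}
\label{s4}

For a square matrix $A$, let $A'$ be the matrix obtained by deleting
its first row and first column.

\begin{proposition}
\label{p4.1}
Let $A$ be an $N\times N$ matrix over $\Lambda$, and put
$\delta(s)=\det(1-sA')$. Then $\Tr_sS(A)=1/\delta(s)$. If $L$ is a
degree-preserving operator on $\Lambda[x_1,\ldots,x_N]$ of order at
most $d$, then
\begin{equation}
\delta(s)^{d+1}\,\Tr_s\big(S(A)L\big)\in\Lambda[s].
\label{4.1}
\end{equation}
\end{proposition}

\pr{Proposition}{p4.1}
Let $a=(a_{ij})$ be a matrix of indeterminates. We start from
MacMahon's identity
\begin{equation}
\Tr_sS(a)=\frac1{\det(1-sa')}.
\label{4.2}
\end{equation}
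To check it, note that setting $x_1=0$ does not change the coefficients
summed in eq.~(\ref{2.5}). So the left side is the graded trace of
$S(a')$ on polynomials in $x_2,\ldots,x_N$. Bring $a'$ to triangular
form over an algebraic closure of $\QQ(a_{ij})$. If its eigenvalues are
$\lambda_i$, this trace is $\prod_i(1-s\lambda_i)^{-1}$, as claimed.

The chain rule gives
$\partial S(a)/\partial a_{ij}=x_i\,S(a)\,\partial_j$. Differentiating
eq.~(\ref{4.2}) $k$ times, we find
\begin{equation}
\Tr_s\big(x_{i_1}\cdots x_{i_k}\,S(a)\,
\partial_{j_1}\cdots\partial_{j_k}\big)
=\frac{\partial^k}{\partial a_{i_1j_1}\cdots\partial a_{i_kj_k}}\;
\frac1{\det(1-sa')}.
\label{4.3}
\end{equation}
The right side is a polynomial in $s$ and the $a_{ij}$ divided by
$\det(1-sa')^{k+1}$.

By eq.~(\ref{3.1}), $S(A)L=\sum_{|\nu|\leq d}g_\nu\,S(A)\,\partial^\nu$,
where $g_\nu$ is the image of $f_\nu$ under $S(A)$ and is homogeneous
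of degree $|\nu|$. So $S(A)L$ is a finite $\QQ[t^{\pm1}]$-linear
combination of the operators in eq.~(\ref{4.3}) with $a=A$ and
$k\leq d$. Therefore the product in~(\ref{4.1}) is a polynomial in $s$.
Its coefficients lie in $\Lambda$, because both of its factors lie in
$\Lambda[[s]]$.\eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The colored Jones polynomial and the Burau determinant}
\label{s5}

\pr{Proposition}{p1.1}
Let $A$ be the Burau matrix of $B$ and $\delta(s)=\det(1-sA')$.
Propositions~\ref{p3.1} and~\ref{p4.1} give an identity in
$\Lambda[[s,h]]$:
\begin{equation}
\Tr_sT=\sum_{n\geq0}h^n\,\frac{p_n(s)}{\delta(s)^{2n+1}},\qquad
p_n\in\Lambda[s],\quad p_0=1.
\label{5.1}
\end{equation}
The matrix $A-1$ is the Alexander matrix of Artin's presentation of the
group of $\cK$, and the classical formula for its minor
(\cite[Chapter~3]{Bi}, \cite[eq.~(5.22)]{KS}) states that
\begin{equation}
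\delta(1)=\det(1-A')=\varepsilon\,\Delta(t),\qquad
\varepsilon=\pm t^l\quad\mbox{for some }l\in\ZZ.
\label{5.2}
\end{equation}

We must justify setting $s=1$ in eq.~(\ref{5.1}). Fix $r\geq0$ and
clear denominators:
\begin{equation}
\delta(s)^{2r+1}\,\Tr_sT\equiv
\sum_{0\leq n\leq r}h^n\,p_n(s)\,\delta(s)^{2(r-n)}\pmod{h^{r+1}}.
\label{5.3}
\end{equation}
Specialize $\alpha$ to a positive integer in the coefficient of each
power of $s$. By Proposition~\ref{p2.2}, both sides are now polynomials
in $s$ over $\QQ[[h]]$, so the congruence can be evaluated at $s=1$.
Since $t\equiv1\pmod h$ and $\Delta(1)=1$, the value $\delta(1)$ is a
unit of $\QQ[[h]]$. Dividing by $\delta(1)^{2r+1}$ and using
eq.~(\ref{2.7}), we obtain
\[
V_\alpha(\cK;q)\equiv\sum_{0\leq n\leq r}h^n\,
\frac{t^c\,p_n(1)}{\big(\varepsilon\Delta(t)\big)^{2n+1}}\pmod{h^{r+1}}.
\]
As $r$ is arbitrary, this is eq.~(\ref{1.5}) with
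$P_n=t^c\varepsilon^{-2n-1}p_n(1)\in\Lambda$. In particular,
$P_0=\pm t^{c-l}$.\eop

Theorems~\ref{t1.1} and~\ref{t1.2} follow, as explained in
Section~\ref{s1}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}

Three parts of the original proof have disappeared.

The first is the expansion of Gaussian binomials and $q$-Pochhammer
symbols, with control of the degrees and the zeros of their
coefficients. It occupies Section~3 and the Appendix of~\cite{Ro2}.
Lemma~\ref{l3.3} takes its place, and negative crossings are covered by
the group property.

The second is the parametrized $R$-matrix, which carries its own
variables at each crossing in~\cite{Ro2,GW,Pa}. Order is independent of
linear coordinates, so we can multiply all the crossings together first
and differentiate with respect to a single matrix afterwards.

The third is the analysis of the infinite trace: the bound on
eigenvalues and the estimate of the remainder in Sections~4 and~5
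of~\cite{Ro2}, or the bound on large states in~\cite{Pa}. We keep $s$
formal until eq.~(\ref{5.3}), where both sides are polynomials. This
also lets rationality and integrality be proved in one pass.

The route through~\cite{BV,Bo1} needs a contraction theorem for
Gaussians, generating functions for the structure maps of a Drinfeld
double, and a comparison of that double with quantum $sl_2$. None of
these is needed here. Of course, the papers~\cite{BV,GW,Pa} prove
further results, which we do not recover.

As a check of the conventions, take the trefoil $B=\sigma_1^3$. Here
$c=1$, $\delta(s)=1-st(1-t)$ and $\nabla=1+z^2$. The
recursion~(\ref{2.4}) gives
\[
R(y^m)=(qt)^mx^m,\qquad
R(x^m)\big|_{y=0}=x^m\prod_{i=1}^m(1-tq^i),\qquad
R(x^m)\big|_{x=0}=y^m,
\]
and it shows that $R(yf)$ is divisible by $x$. Hence
\[
\Tr_sT=q\sum_{m\geq0}(st)^m\prod_{i=1}^m(1-tq^i)
=\frac1{\delta(s)}
+h\left(\frac1{\delta(s)}-\frac{st^2}{\delta(s)^3}\right)+O(h^2).
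\]
For $\alpha=2$, eq.~(\ref{2.7}) returns the Jones polynomial
$q^{-1}+q^{-3}-q^{-4}$. Since $\delta(1)=t\nabla$, the first two lines
are
\[
V^{(0)}=\frac1{1+z^2},\qquad V^{(1)}=\frac{2z^2+z^4}{(1+z^2)^3}.
\]

\end{document}
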